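\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Fr}{Fr}
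\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\tr}{tr}

\title{Derivations of twisted forms over smooth rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a necessary and sufficient condition for the Lie algebra of derivations of a twisted form over a smooth domain to split over the derivations of its centroid. The criterion is valid in characteristic $0$ and, under an explicit bound, in positive characteristic. Over an algebraically closed field of characteristic $0$, the forms that satisfy it are those assembled from the cotangent bundle and a torsor with an integrable connection. Over $\C$, the anisotropic ones come from unitary representations of the fundamental group.
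\end{abstract}

\section{Introduction}

A $k$-algebra $\cL$ with centroid $R$ has two kinds of derivations: those that are $R$-linear, and those that move $R$. For $\cL=A\otimes_kR$, with $A$ finite dimensional and central simple, the two kinds fit together in a semidirect product
$$
\Der_k(\cL)\simeq\Der_R(\cL)\rtimes\Der_k(R).
$$
The same holds for loop and multiloop algebras, by the work of Benkart and Moody \cite{BM} and of Azam \cite{A}. This decomposition is one of the ingredients in the construction of affine and extended affine Lie algebras.

Pianzola explained it by descent. He proved \cite[Theorem 4.2]{P} that the natural map $\eta:\Der_k(\cL)\to\Der_k(R)$ has a Lie algebra section whenever $\cL$ is a twisted form of $A\otimes_kR$ given by an \'etale cocycle whose coefficients are killed by $\Der_k(R)$. He also observed that this hypothesis is restrictive and not necessary. Neher and Pianzola \cite{NP} later constructed linear sections for a much larger class of forms, and with coefficients in modules, but their theorem does not concern the bracket.

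Our purpose is to find the exact hypothesis when $R$ is a smooth domain. The sections of \cite{P} are integrable connections. A second source of sections is the Lie derivative on the module $\Omega$ of differentials. We prove that these two sources account for every algebra for which a section exists (Theorem \ref{main}): if $\eta$ has a Lie algebra section, then it has one of the form
$$
\rho(\xi)=\nabla_\xi+\varphi(\Lie_\xi-\nabla^\Omega_\xi).
$$
Here $\nabla$ and $\nabla^\Omega$ are connections on $\cL$ and $\Omega$, and $\varphi:\End_R(\Omega)\to\Der_R(\cL)$ is a horizontal homomorphism taking one curvature to the other. The base $k$ may be any ring. If $R$ has characteristic $p>0$ and relative dimension $n$, we assume that $\Der_R(\cL)$ has rank less than $np^n$.

Two further theorems make the answer more concrete. Over an algebraically closed field of characteristic $0$ we describe all the torsors that occur (Theorem \ref{structure}). Their integrable connections may be irregular at infinity, so this description is not yet topological. For anisotropic forms over $\C$ we remove the irregularity. A section exists precisely when the form comes from a unitary representation of the fundamental group with finite monodromy at infinity (Theorem \ref{unitary}).

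For $C^\infty$ principal bundles the splitting problem was studied by Lecomte \cite{Le} and by Janssens \cite{Ja}, who showed that a bundle with a splitting is associated with the universal cover of a higher order frame bundle. The passage through jets in \S\ref{smain} follows that model. In the algebraic setting and in characteristic $0$, Bouaziz and Rocha \cite{BR} proved that sections are differential operators. We reprove this in a form that includes positive characteristic. For the case where the base is an algebraic group, see also \cite{BI}. The last two sections rest on the theorem of Kedlaya and Mochizuki on the formal structure of meromorphic connections \cite{K1,K2,Mo}.

\section{Derivations of algebras and their symbols}

We fix a commutative ring $k$ and an integral domain $R$ which is smooth over $k$ of relative dimension $n\ge1$. The fraction field of $R$ is $K$, and its characteristic is $p\ge0$. We set
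$$
X=\operatorname{Spec}R,\qquad\Omega=\Omega^1_{R/k},\qquad W=\Der_k(R).
$$
Let $\cL$ be an $R$-algebra, not required to satisfy any identities. We assume that $\cL$ is finitely generated and torsion free as an $R$-module, and that $R$ maps isomorphically onto the centroid of the $k$-algebra $\cL$.\footnote{This holds for every twisted form of $A\otimes_kR$ if $A$ is perfect, central, and projective of finite type over $k$ \cite[Lemma 3.4]{P}.} Each $\delta\in\Der_k(\cL)$ then determines $\eta(\delta)\in W$ by
$$
\delta(rx)=r\delta(x)+\eta(\delta)(r)\,x\qquad(r\in R,\ x\in\cL).
$$
The kernel of $\eta$ is $\Der_R(\cL)$. We say that $\eta$ \emph{splits} if it has a section which is a homomorphism of $k$-Lie algebras.

An \emph{algebroid} is an $R$-module with a $k$-Lie bracket and an $R$-linear Lie homomorphism $\sigma$ to $W$, the \emph{symbol}, such that $[a,rb]=r[a,b]+\sigma(a)(r)b$. A \emph{morphism} is an $R$-linear map preserving brackets and symbols. A \emph{connection} is an $R$-linear section $\nabla$ of $\sigma$. It is \emph{integrable} if its curvature
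$$
\curv(\nabla)(\xi,\theta)=[\nabla_\xi,\nabla_\theta]-\nabla_{[\xi,\theta]}
$$
vanishes.

Thus $\Der_k(\cL)$ is an algebroid with symbol $\eta$, and we call its connections \emph{connections on $\cL$}. A second algebroid is the set $\cD(\Omega)$ of $k$-linear operators $\delta$ on $\Omega$ such that $\delta(r\omega)=r\delta(\omega)+\xi(r)\omega$ for some $\xi\in W$. The kernel of its symbol is $\End_R(\Omega)$. Since $\Omega$ is projective, $\cD(\Omega)$ has a connection $\nabla^\Omega$, which we fix. The Lie derivative
$$
\Lie_\xi(f\,dg)=\xi(f)\,dg+f\,d(\xi(g))
$$
is a Lie algebra section $W\to\cD(\Omega)$ which is not $R$-linear.

Our problem is to decide when $\eta$ splits. After a lemma on vector fields in \S\ref{sideals}, we solve it in \S\ref{smain}. In \S\ref{slattices} we extend connections across the boundary of $X$, and in \S\ref{sanisotropic} we apply this to anisotropic forms.

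\section{Ideals of Lie algebras of vector fields}\label{sideals}

The commutator calculation below is of the kind used by Jordan \cite{Jo} to prove simplicity of Lie algebras of derivations.

\begin{lemma}\label{ideal}
Let $L$ be an algebraically closed field of characteristic $p\ge0$, and $B$ a smooth $L$-algebra of pure dimension $n\ge2$. Let $V=\Der_L(B)$, let $\fm$ be a maximal ideal of $B$, and let $\fa$ be an ideal of finite codimension $c$ in the Lie algebra $\fm V$. If $p=0$, or if $c<np^n$, then $\fm^\nu V\subset\fa$ for some $\nu$.
\end{lemma}

\begin{proof}
The set $J=\{b\in B:b\,\fm V\subset\fa\}$ is an ideal of $B$. It suffices to show that $J$ lies in no maximal ideal $\fq\ne\fm$.

We first check that $\fa\not\subset\fq V$. Choose coordinates $z_1,\dots,z_n$ at $\fq$, and let $\wh V=\bigoplus L[[z]]\partial_i$. Since $\fm V$ is dense in $\wh V$, the closure of the image of $\fa$ is an ideal of $\wh V$. If $\fa\subset\fq V$, bracketing with the $\partial_i$ shows that all iterated partial derivatives of the coefficients of elements of $\fa$ vanish at the origin. Hence $\fa$ maps into $\mathfrak b\wh V$, where $\mathfrak b=(z_1^p,\dots,z_n^p)$ if $p>0$, and $\mathfrak b$ is an arbitrary power of $(z_1,\dots,z_n)$ if $p=0$. Then $\fm V/\fa$ maps onto $\wh V/\mathfrak b\wh V$, contrary to the assumption on $c$.

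Next, the identity $[\theta,u\tau]-[u\theta,\tau]=\theta(u)\tau+\tau(u)\theta$ gives
\begin{equation}\label{trick}
\theta\in\fa,\ u\theta\in\fa\quad\Longrightarrow\quad\theta(u)\tau+\tau(u)\theta\in\fa\ \text{ for all }\tau\in\fm V.
\end{equation}
Take $\xi\in\fa\setminus\fq V$. Since $n\ge2$, there are $g,h\in\fq$ and $\tau_0\in\fm V$ with $\xi(g)\equiv1$, $\xi(h)\equiv0$ and $\tau_0(h)\equiv1$ modulo $\fq$. Put $u=\xi(gh)$. Then $u\equiv h$ modulo $\fq^2$, and $u\xi=[\xi,gh\xi]\in\fa$. The field
$$
\zeta=\xi(u)\tau_0+\tau_0(u)\xi
$$
is congruent to $\xi$ modulo $\fq V$, and (\ref{trick}) with $\tau\in B\tau_0$ shows that $B\zeta\subset\fa$. Applying (\ref{trick}) to $\zeta$ and $g$, we get $\zeta(g)\tau\in\fa$ for all $\tau\in\fm V$. Thus $\zeta(g)\in J\setminus\fq$.
\end{proof}

\section{Derivations of algebras over smooth rings}\label{smain}

\begin{theorem}\label{main}
Assume that $p=0$, or that $\dim_K\Der_K(\cL\otimes_RK)<np^n$. The following conditions are equivalent.

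{\rm(a)} The map $\eta:\Der_k(\cL)\to W$ splits.

{\rm(b)} There is a morphism of algebroids $\Phi:\cD(\Omega)\to\Der_k(\cL)$.

{\rm(c)} There are a connection $\nabla$ on $\cL$ and a homomorphism of $R$-Lie algebras $\varphi:\End_R(\Omega)\to\Der_R(\cL)$ such that, for all $\xi\in W$ and $a\in\End_R(\Omega)$,
$$
[\nabla_\xi,\varphi(a)]=\varphi\big([\nabla^\Omega_\xi,a]\big),\qquad\curv(\nabla)=\varphi\circ\curv(\nabla^\Omega).
$$
When they hold, $\Der_k(\cL)=\Der_R(\cL)\rtimes\rho(W)$, where $\rho(\xi)=\nabla_\xi+\varphi(\Lie_\xi-\nabla^\Omega_\xi)$.
\end{theorem}

\begin{proof}
We have $\cD(\Omega)=\nabla^\Omega(W)\oplus\End_R(\Omega)$, and (c) is (b) written out on the two summands. Given $\Phi$, the map $\rho(\xi)=\Phi(\Lie_\xi)$ is a Lie algebra section. It remains to deduce (b) from (a).

If $n=1$, then $\eta$ has an $R$-linear section because it is onto and $W$ is projective. This section is integrable since $\bigwedge^2W=0$, and we compose it with the symbol of $\cD(\Omega)$. Assume from now on that $n\ge2$.

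Give $\cJ=R\otimes_kW$ the symbol $f\otimes\xi\mapsto f\xi$ and the bracket
\begin{equation}\label{bracket}
[f\otimes\xi,g\otimes\theta]=fg\otimes[\xi,\theta]+f\xi(g)\otimes\theta-g\theta(f)\otimes\xi.
\end{equation}
This is an algebroid, and any Lie algebra section $s$ of the symbol of an algebroid extends to a morphism $f\otimes\xi\mapsto fs(\xi)$ defined on $\cJ$. Thus (a) yields a morphism $\alpha:\cJ\to\Der_k(\cL)$.

Regard $B=R\otimes_kR$ as an $R$-algebra through the first factor, and let $I$ be the kernel of the multiplication map $B\to R$. As a module, $\cJ=\Der_R(B)$. It is projective of finite type over $B$, and the kernel of its symbol is $I\cJ$. On $I\cJ$ the last two terms of (\ref{bracket}) contribute nothing, so the bracket there is that of $\Der_R(B)$.

Now extend scalars from $R$ to an algebraic closure $L$ of $K$. Then $B$ becomes the smooth $L$-algebra $L\otimes_kR$, and $I$ becomes a maximal ideal $\fm$. The restriction of $\alpha$ to $I\cJ$ becomes a Lie algebra homomorphism
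$$
\fm\Der_L(L\otimes_kR)\longrightarrow L\otimes_R\Der_R(\cL).
$$
Lemma \ref{ideal} applies to its kernel. Since $\Der_R(\cL)$ is torsion free, we conclude that
\begin{equation}\label{finiteorder}
\alpha(I^\nu\cJ)=0\quad\text{for some }\nu\ge1.
\end{equation}

Let $\wh B$ be the $I$-adic completion of $B$, and let $\wh I=I\wh B$. The $k$-derivations of $\wh B$ that preserve both $R$ and $\wh I$ form an algebroid $\cE$, whose symbol is restriction to $R$. The $R$-linear derivations with values in $\wh I^{\,j}$ form an ideal $\cE_j=\wh I^{\,j}\otimes_B\cJ$, and $\cE_1$ is the kernel of the symbol. The section $\xi\mapsto\xi\otimes1+1\otimes\xi$ extends to a morphism $\cJ\to\cE$, whose restriction to $I\cJ$ is the natural map to $\cE_1$. It therefore induces an isomorphism $\cJ/I^\nu\cJ\simeq\cE/\cE_\nu$. By (\ref{finiteorder}) we obtain a morphism $\cE\to\Der_k(\cL)$.

Finally, choose an $R$-linear section of $I\to I/I^2=\Omega$. By smoothness $\bigoplus I^j/I^{j+1}=\Sym_R\Omega$, so this choice identifies $\wh B$ with the completion of $\Sym_R\Omega$. An element of $\cD(\Omega)$, together with its symbol, extends uniquely to a derivation of $\Sym_R\Omega$ preserving degrees. This defines a morphism $\cD(\Omega)\to\cE$, and the composite $\cD(\Omega)\to\cE\to\Der_k(\cL)$ is the required $\Phi$.
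\end{proof}

\begin{remark}
The implication (b)$\Rightarrow$(a) uses neither smoothness nor the assumption on $p$. The section of \cite[Theorem 4.2]{P} is $R$-linear, so it belongs to the case $\varphi=0$. If $\Omega$ has an integrable connection, for instance if it is free, the Theorem says that $\eta$ splits if and only if $\cL$ has an integrable connection.
\end{remark}

\begin{remark}\label{witt}
Assertion (\ref{finiteorder}) says that every Lie algebra section is a differential operator. For this assertion the bound $np^n$ is best possible. Let $k$ be a field of characteristic $p\ge5$ and $R=k[z_1,\dots,z_n]$. The Jacobson--Witt algebra $A=\Der_k\big(R/(z_1^p,\dots,z_n^p)\big)$ is central simple, and $\Der_k(A)\simeq A$ has dimension $np^n$. Write $\bar\xi\in A$ for the reduction of $\xi\in W$. For $\cL=A\otimes_kR$, the map $\xi\mapsto1\otimes\xi+\ad\bar\xi\otimes1$ is a Lie algebra section. Its second term is nonzero but kills $z_1^pW$. It is thus not a differential operator, since such an operator commutes with $z_1^{p^j}$ for large $j$.
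\end{remark}

For the rest of the paper $k$ is an algebraically closed field of characteristic $0$, and $\cL$ is a twisted form of $A\otimes_kR$ with $A$ finite dimensional. Let $G=\Aut(A)$, with Lie algebra $\fg=\Der_k(A)$. Let $P$ be the $G$-torsor of isomorphisms from $A\otimes_kR$ to $\cL$, and $\Fr$ the $\GL_n$-torsor of frames of $\Omega$.

The invariant vector fields on a torsor $Q$ over $X$ form its Atiyah algebroid $\At(Q)$. Its symbol is onto, with kernel the adjoint bundle $\ad Q$. Since $\cL$ consists of the equivariant maps $P\to A$, there is a morphism $\At(P)\to\Der_k(\cL)$. It is bijective on the kernels of the symbols, hence bijective (compare \cite{KPQ}). Likewise $\At(\Fr)=\cD(\Omega)$.

\begin{theorem}\label{structure}
The map $\eta$ splits if and only if there exist reductive groups $S$ and $S_0$ (not necessarily connected), a surjective homomorphism with finite kernel
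$$
(\pi,\pi_0):S\longrightarrow\GL_n\times S_0,
$$
a homomorphism $\mu:S\to G$, and an $S$-torsor $Q$ over $X$, such that $\mu_*Q\simeq P$, $\pi_*Q\simeq\Fr$, and $\pi_{0*}Q$ has an integrable connection.
\end{theorem}

\begin{proof}
Given these data, $\At(Q)=\At(\Fr)\times_W\At(\pi_{0*}Q)$. The Lie derivative and the integrable connection give a Lie algebra section $W\to\At(Q)$, which we compose with $\At(Q)\to\At(P)$.

Conversely, let $\Phi$ and $\varphi$ be as in Theorem \ref{main}. Put $Y=\Fr\times_XP$. The graph $\cG$ of $\Phi$ is a subalgebroid of $\At(Y)=\At(\Fr)\times_W\At(P)$. We view $\varphi$ as a $(\GL_n\times G)$-equivariant map
$$
c:Y\longrightarrow\Hom_k(\mathfrak{gl}_n,\fg).
$$
The relation $[\Phi(\delta),\varphi(a)]=\varphi([\delta,a])$ says that the vector fields in $\cG$ kill $c$.

We claim that $c(Y)$ is a single $G$-orbit. Let $Z$ be the closure of the $G$-orbit of a point of $c(Y)$. The ideal of the scheme $c^{-1}(Z)$ is stable under $\cG$ and under $\fg$, and these generate all vector fields on $Y$. In characteristic $0$ it follows that $c^{-1}(Z)$ is a union of connected components of $Y$. It is nonempty and $G$-stable, and $Y/G=\Fr$ is connected, so $c^{-1}(Z)=Y$. All points of $c(Y)$ therefore have the same orbit closure, which proves the claim.

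Fix $\varphi_0\in c(Y)$ and let $S\subset\GL_n\times G$ be its stabilizer, with projections $\pi$ and $\mu$. By the claim, $\pi$ is onto and $Q=c^{-1}(\varphi_0)$ is a reduction of $Y$ to $S$. The fields in $\cG$ are tangent to $Q$, so $\cG\subset\At(Q)$. The graph $\fn$ of $\varphi_0$ is an $S$-stable ideal of $\Lie S$, which $d\pi$ maps isomorphically onto $\mathfrak{gl}_n$. A connection $\nabla:W\to\cG$ is then a connection on $Q$ whose curvature takes values in $\fn$.

Let $U$ be the unipotent radical of $S$. It lies in $\ker\pi$. Since $X$ is affine, $Q$ has a reduction to a Levi subgroup of $S$, and this reduction is isomorphic to $Q/U$. Replacing $S$, $Q$, $\fn$ and $\nabla$ by their images modulo $U$, and $\mu$ by its restriction to the Levi subgroup, we may assume that $S$ is reductive.

The ideal $\fn$ need not be algebraic, and we now correct this. Write $\fn=\fn'\oplus k\zeta$, where $\fn'\simeq\mathfrak{sl}_n$ and $d\pi(\zeta)$ is the identity matrix. Being fixed by $S$, the element $\zeta$ lies in the Lie algebra of the largest central torus $T$ of $S$. The component of $\curv(\nabla)$ along $\zeta$ is $\omega\zeta$ for a $2$-form $\omega$ on $X$. For each character $\chi$ of $S$, the line bundle $\chi_*Q$ has curvature $d\chi(\zeta)\,\omega$. For $\chi_0=\det\circ\pi$ we have $d\chi_0(\zeta)=n$, so $\omega$ is closed.

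Suppose that $\omega$ is not exact. If the de Rham Chern class of a line bundle is a $k$-multiple of another, nonzero, such class, then the factor is rational, by the Lefschetz principle and comparison with singular cohomology. Hence $d\chi(\zeta)\in\Q$ for all $\chi$. Every character of $T$ has a positive multiple that extends to $S$, namely the determinant of its weight space in a suitable representation of $S$. Therefore $\zeta\in X_*(T)\otimes\Q$.

Suppose instead that $\omega=d\beta$. Choose $\zeta'\in X_*(T)\otimes\Q$ with $d\chi_0(\zeta')=n$. Then $d\pi(\zeta')$ is the identity matrix, and the connection $\nabla+\beta(\zeta'-\zeta)$ has curvature in $\fn'\oplus k\zeta'$. We replace $\nabla$ by this connection and $\zeta$ by $\zeta'$.

In both cases $\fn$ is now the Lie algebra of a closed connected normal subgroup $N$, and $N\to\GL_n$ is an isogeny. Take $S_0=S/N$. The connection induced by $\nabla$ on $Q/N$ is integrable.
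\end{proof}

\begin{remark}\label{classes}
If $\eta$ splits, $\varphi$ is everywhere conjugate to $\varphi_0$. By Theorem \ref{main}(c), the de Rham class of $P$ attached to an invariant polynomial $q$ on $\fg$ is then the class of $\Omega$ attached to $q\circ\varphi_0$. In particular it is a polynomial in the Chern classes of $X$. For obstructions of this kind in the $C^\infty$ case see \cite{Le}.
\end{remark}

\begin{example}
Let $X$ be the variety of idempotent $3\times3$ matrices of rank one, so that $n=4$. It is an affine bundle over $\mathbb P^2$, with cohomology $k[h]/(h^3)$. Let $M_1$ and $M_2$ be the image and the kernel of the universal idempotent. Then $W\simeq\Hom(M_1,M_2)\oplus\Hom(M_2,M_1)$, whence $\ch(\Omega)=4+3h^2$.

For $\cL=\mathfrak{sl}(\Omega)$ the Lie derivative splits $\eta$. But $\ch(\cL)=15+24h^2$, so $\cL$ has no integrable connection. No cocycle defining $\cL$ satisfies the hypothesis of \cite{P}.

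For $\cL=\mathfrak{sl}(R\oplus M_1)$ the map $\eta$ does not split. Indeed, every homomorphism $\mathfrak{gl}_4\to\mathfrak{sl}_2$ factors through the trace, and $c_1(\Omega)=0$. Remark \ref{classes} would give $\ch_2(\cL)=0$, whereas $\ch_2(\cL)=h^2$.
\end{example}

\section{Connections and their lattices at infinity}\label{slattices}

From now on $k=\C$. Fix a $\Q$-linear map $\lambda:\C\to\Q$ with $\lambda(1)=1$, and put $\Lambda=\ker\lambda$, so that $\Lambda\cap\Q=0$. The lattices below are those of Deligne and Malgrange \cite{De,Ma}, with $\lambda$ in place of the real part.

By a \emph{local field} of a smooth variety $Y$ we mean one of the following: the completion of $\C(Y)$ along a prime divisor, the field $\operatorname{Frac}(\C[[x_2,\dots,x_n]])((x_1))$ attached to coordinates at a closed point, or a finite extension of either. Let $F$ be such a field, with valuation ring $O$ and uniformizer $x$. The differential extends continuously to $d:F\to F\otimes\Omega^1_{\C(Y)/\C}$. A form is \emph{logarithmic} if it lies in $O\,dx/x+O\,dO$, and its \emph{residue} is the coefficient of $dx/x$ modulo $x$. An extension of local fields multiplies residues by the ramification index.

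Let $V$ be a finite dimensional $F$-space with an integrable connection. A basis of $V$ is \emph{normal} if in it
$$
\nabla=d+d\Psi+\Theta,
$$
where $\Psi$ is diagonal and $\Theta$ is a matrix of logarithmic forms which commutes with $\Psi$ and whose residue has all its eigenvalues in $\Lambda$. Normal bases are preserved by tensor products, duals and extensions of local fields.

\begin{lemma}\label{horizontal}
In a normal basis, the coordinates of a nonzero horizontal vector lie in $O$, and not all of them lie in $xO$. They vanish at every index where the entry of $\Psi$ is not in $O$.
\end{lemma}

\begin{proof}
The eigenspaces of $\Psi$ are stable under $\nabla$, so we may assume that $\Psi$ is a scalar $\psi$. Write the vector as $x^jv$, with $v$ integral and nonzero modulo $x$. Then
$$
d\psi\,v+(j\,dx/x+\Theta)v+dv=0.
$$
Thus $d\psi$ is logarithmic. This forces $\psi\in O$, because the residue of $d\psi/\psi$ is the valuation of $\psi$. Taking residues now gives $-j\in\Lambda$, so $j=0$.
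\end{proof}

Call a lattice in $V$ \emph{canonical} if, over some finite extension of $F$, it is spanned by a normal basis. Lemma \ref{horizontal}, applied to spaces of linear maps, shows that horizontal maps preserve canonical lattices. In particular $V$ has at most one.

\begin{lemma}\label{generic}
Let $F=\kappa((x))$ be the completion along a prime divisor, with coefficient field $\kappa\supset\C$. There are an integer $m\ge1$ and a finite Galois extension $\kappa'/\kappa$ with the following properties.

{\rm(1)} Over $F'=\kappa'((x^{1/m}))$ there is a normal basis in which
$$
\nabla=d+d\Psi+N\,dx/x+\Theta_0,
$$
where $\Psi$, $N$ and $\Theta_0$ have entries in $x^{-1/m}\kappa'[x^{-1/m}]$, $\kappa'$ and $\Omega^1_{\kappa'/\C}$ respectively.

{\rm(2)} The endomorphisms given by $\Psi$ and $N$ are defined over $F$, and $N$ is horizontal.

{\rm(3)} $V$ has a canonical lattice over every finite extension of $F$ whose ramification index is divisible by $m$.
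\end{lemma}

\begin{proof}
Put $\vartheta=x\,\partial/\partial x$. By the Turrittin--Levelt theorem \cite{Lv}, over a suitable $F'$ there is a basis in which $\nabla_\vartheta=\vartheta+\vartheta(\Psi)+N$, with $\Psi$ diagonal as in (1) and $N$ a Jordan matrix over $\kappa'$ commuting with $\Psi$. Extend $\lambda$ linearly to $\kappa'$. After multiplying the basis vectors by rational powers of $x$ and enlarging $m$, we may assume that $\lambda$ kills the eigenvalues of $N$.

For $\partial\in\Der_\C(\kappa')$ write $\nabla_\partial=\partial+\partial(\Psi)+M$. Integrability gives
$$
\vartheta(M)+[\vartheta(\Psi)+N,M]=\partial(N).
$$
Comparing valuations shows that the blocks of $M$ between distinct entries of $\Psi$ vanish. The coefficient $M_j$ of $x^j$ then satisfies $(j+\ad N)M_j=0$ for $j\ne0$, so $M=M_0$ and $[N,M]=\partial(N)$. Hence $N$ is horizontal, and the traces of its powers lie in $\C$. Its eigenvalues thus lie in $\Lambda$, which proves (1).

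Consider two bases as in (1). By Lemma \ref{horizontal} the transition matrix $g$ intertwines $\Psi$ and $\Psi'$. Its coefficients then satisfy $jg_j+N'g_j-g_jN=0$, so $g=g_0$, and $g$ intertwines $N$ and $N'$. Applying this to the Galois conjugates of our basis gives (2).

If $F_1$ is as in (3), then $F_1F'/F_1$ is Galois and unramified. The span of a normal basis is Galois stable by uniqueness, and so descends.
\end{proof}

Now let $D\subset Y$ be a simple normal crossing divisor, and $V$ a vector bundle with integrable connection on $Y\setminus D$. At a closed point $y\in D$ take coordinates with $D=\{x_1\cdots x_l=0\}$, and put
$$
\cO_h=\C[[x_1^{1/h},\dots,x_l^{1/h},x_{l+1},\dots,x_n]].
$$
A \emph{formal basis} at $y$ is a basis of $V$ over some $\cO_h[(x_1\cdots x_l)^{-1}]$ in which
\begin{equation}\label{formal}
\nabla=d+d\Psi_y+\sum_{i\le l}N_i\frac{dx_i}{x_i},
\end{equation}
where $\Psi_y$ is diagonal and the $N_i$ are complex matrices commuting with each other and with $\Psi_y$.

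The next lemma is the analogue, for our choice of exponents, of Mochizuki's vanishing theorem for Deligne--Malgrange filtered bundles \cite{Mo}.

\begin{lemma}\label{chern}
Let $Y$ be a smooth projective surface and $E$ a vector bundle on $Y$ extending $V$. Assume that for each closed point $y\in D$ the completed stalk $\wh E_y$ is spanned by a formal basis, with $h=1$ and with the eigenvalues of the $N_i$ in $\Lambda$. Then $\deg\ch_2(E)=0$.
\end{lemma}

\begin{proof}
We use the adelic expression for Chern numbers \cite{Pa,HY}. Choose a connection $\nabla_C$ on the completion of $E$ at the generic point of each component $C$ of $D$, and a connection $\nabla_y$ on $\wh E_y$ for each closed point $y\in D$. At all other points of the scheme $Y$ use $\nabla$. The differences of these connections form an adelic cocycle representing the Atiyah class of $E$, and the trace map on $H^2(Y,\Omega^2_Y)$ is the sum of residues. Thus, up to sign,
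\begin{equation}\label{adelic}
2\deg\ch_2(E)=\sum_C\sum_{y\in C}\Res_{C,y}\tr\big((\nabla-\nabla_C)\wedge(\nabla_C-\nabla_y)\big).
\end{equation}
Here $C=\{x_1=0\}$ near $y$, and $\Res_{C,y}$ is the coefficient of $(x_1x_2)^{-1}dx_1\wedge dx_2$ over the field $\C((x_2))((x_1))$. It vanishes on exact forms.

Let $e$ be the given basis at $y$, and let $\nabla_y$ be the connection for which $e$ is horizontal. Put $N_2=0$ if $D$ is smooth at $y$. Fix $C$ and a rational function $x$ which is a uniformizer along $C$. Let $\Psi_C$ and $N_C$ be the endomorphisms of Lemma \ref{generic}, and set
$$
\nabla_C=\nabla-\nabla(\Psi_C)-N_C\,dx/x.
$$

Over a finite extension of $\C((x_2))((x_1))$, both $e$ and the basis of Lemma \ref{generic} are normal. By Lemma \ref{horizontal} they span the same lattice, and they give the same decomposition of $V$ according to the classes modulo $O$ of the entries of $\Psi_y$ and $\Psi_C$. Hence, in the basis $e$, the matrix of $\Psi_C$ is diagonal and commutes with the $N_i$, and $\Psi_y-\Psi_C$ has no pole along $C$. Computing the residue of $\nabla-\nabla(\Psi_C)$ in the two bases shows that $N_C$ and $N_1$ agree modulo the maximal ideal. Both are horizontal, so $N_C=N_1$ by Lemma \ref{horizontal}.

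Write $x=x_1u$, and let $m_y$ be the order of $u|_C$ at $y$. In the basis $e$ we have
$$
\nabla-\nabla_C=d\Psi_C+N_1\frac{dx}x,\qquad
\nabla_C-\nabla_y=d(\Psi_y-\Psi_C)+N_2\frac{dx_2}{x_2}-N_1\frac{du}u.
$$
The second formula shows that $\nabla_C$ has no pole along $C$, as required. Discarding exact forms, we find that the term of (\ref{adelic}) at $(C,y)$ is
\begin{equation}\label{term}
\tr\big(N_1(N_2-m_yN_1)\big)=\sum_\alpha\alpha\,\tr\big((N_2-m_yN_1)|_{E_\alpha}\big),
\end{equation}
where the $E_\alpha$ are the generalized eigenspaces of $N_1$.

Since $N_C=N_1$ at every $y$, these eigenspaces form subbundles $E_\alpha$ of $E|_C$. The connection $\nabla_C$ induces a rational connection on $\det E_\alpha$, whose residue at $y$ is $\tr((N_2-m_yN_1)|_{E_\alpha})\in\Lambda$. The sum of these residues is the integer $-\deg E_\alpha$, and is therefore $0$. Hence the sum of (\ref{term}) over $y\in C$ vanishes.
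\end{proof}

\begin{lemma}\label{extension}
Let $V$ be a vector bundle with integrable connection on $X$. There are a smooth projective variety $Y$ with an action of a finite group $\Gamma$, a $\Gamma$-stable open set $Y^0$, and a proper $\Gamma$-invariant map $f:Y^0\to X$ making $\C(Y)/K$ Galois with group $\Gamma$, such that $f^*V$ extends to a $\Gamma$-equivariant vector bundle $E$ on $Y$ with the following properties.

{\rm(1)} Horizontal maps between tensor products of copies of $V$ and $V^*$ extend to the corresponding tensor products of $E$ and $E^*$.

{\rm(2)} If $n\ge2$, then $\ch_2(E)\cdot H^{n-2}=0$ for every ample class $H$.
\end{lemma}

\begin{proof}
The theorem of Kedlaya and Mochizuki \cite{K2,Mo} provides a smooth projective variety $X_1$, a simple normal crossing divisor $D_1$, and a proper birational map $X_1\setminus D_1\to X$, such that the pullback of $V$ has a formal basis at every closed point of $D_1$. (For the normal form of the regular summands see \cite[\S4]{K1}.) Choose $m$ as in Lemma \ref{generic} for all components of $D_1$. Kawamata's Kummer covering \cite[Theorem 17]{Ka} is a finite Galois map $Y\to X_1$, with $Y$ smooth, such that the reduced preimage $D$ of $D_1$ has simple normal crossings and the ramification indices along $D$ are divisible by $m$.

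Put $Y^0=Y\setminus D$. Let $E$ be the reflexive extension of $f^*V$ given by the canonical lattices along the components of $D$. It is $\Gamma$-equivariant, since canonical lattices are unique.

Formal bases exist at the closed points $y\in D$. Indeed, each local equation of a component of $D_1$ pulls back to a monomial times a unit $u_i$, and the units are removed from (\ref{formal}) by the change of basis $\exp(-\sum N_i\log u_i)$. Choose a formal basis $e$ adapted to the joint generalized eigenspaces of the $N_i$. Multiplying its vectors by units and by monomials with rational exponents, we normalize it so that the eigenvalues of the $N_i$ lie in $\Lambda$ and no monomial occurring in $\Psi_y$ belongs to $\cO_h$. Then $e$ is normal along each component of $D$ through $y$. The span of $e$ and $E\otimes\cO_h$ are reflexive and agree in codimension one, so they are equal. Thus $E$ is locally free, and (1) follows from Lemma \ref{horizontal}.

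Two normalized formal bases differ by a constant matrix. The blocks between distinct entries of $\Psi_y$ and $\Psi'_y$ vanish by Lemma \ref{horizontal}, and a monomial occurring in one of the remaining blocks has its exponents in $\Q\cap\Lambda=0$. The Galois group of $\cO_h/\cO_1$ therefore acts on $e$ by constant matrices. It acts trivially on the fibre of $E$ at $y$, so it fixes $e$, and we may take $h=1$.

Finally, restrict to a general surface cut out by $n-2$ divisors in a large multiple of $H$. It is transversal to all strata of $D$, so our bases restrict to bases as in Lemma \ref{chern}. This proves (2).
\end{proof}

\section{The anisotropic case. Unitary monodromy}\label{sanisotropic}

Assume that $\fg=\Der_\C(A)$ is semisimple, as it is for simple Lie algebras, matrix algebras and the octonions. Put $\fs=\Der_R(\cL)=\ad P$ and $\fs_K=\fs\otimes_RK$. We call $\cL$ \emph{anisotropic} if $\fs_K$ has no nonzero ad-nilpotent element.

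An integrable connection on $P$ is \emph{unitary} if its monodromy group is relatively compact in $G(\C)$. It is \emph{finite at infinity} if its pullback along every $\C$-morphism $\operatorname{Spec}\C((t))\to X$ becomes trivial over some $\C((t^{1/m}))$. In that case it has regular singularities, so $P$ and $\cL$ are recovered from the monodromy homomorphism $\pi_1(X(\C))\to G(\C)$ by Deligne's correspondence \cite{De}.

\begin{theorem}\label{unitary}
Let $\cL$ be anisotropic. Then $\eta$ splits if and only if $P$ has an integrable connection which is unitary and finite at infinity.
\end{theorem}

\begin{proof}
An integrable connection is a Lie algebra section. Conversely, let $\Phi$ and $\varphi$ be as in Theorem \ref{main}. The algebra $\mathfrak{sl}_n(K)$ is spanned by nilpotent elements, whose images in $\fs_K$ are ad-nilpotent. Hence $\varphi$ kills $\mathfrak{sl}(\Omega)$. The element $z=\varphi(\mathrm{id})$ commutes with the image of $\Phi$, so the traces of the powers of $\ad z$ are killed by $W$. The eigenvalues of $\ad z$ therefore lie in $\C$. An eigenvector for a nonzero eigenvalue would be ad-nilpotent. So $\ad z$ is nilpotent, and $z=0$. Thus $\varphi=0$, and $P$ has an integrable connection $\nabla$, possibly irregular.

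Apply Lemma \ref{extension} to $V=\fs$. The bracket extends to $E$, and the Killing form gives $E\simeq E^*$, so $c_1(E)$ is torsion. By Galois descent and anisotropy,
\begin{equation}\label{nonil}
\text{a $\Gamma$-stable subsheaf of $E$ whose sections are all ad-nilpotent is zero.}
\end{equation}

Fix a $\Gamma$-invariant ample class $H$. We show that $E$ is slope semistable, by the argument of Atiyah and Bott \cite[\S10]{AB}. Let $E_{\ge a}$ and $E_{>a}$ be the terms of the Harder--Narasimhan filtration, indexed by slopes. Tensor products of semistable sheaves are semistable modulo torsion \cite[Theorem 3.1.4]{HL}, so $[E_{>0},E_{\ge a}]\subset E_{>a}$. By (\ref{nonil}) we get $E_{>0}=0$. Since $E$ has degree $0$, it is semistable.

By \cite[Theorems 1 and 2]{Si}, a semistable bundle with $c_1\cdot H^{n-1}=0$ and $\ch_2\cdot H^{n-2}=0$ is a successive extension of unitary flat bundles. (The second condition is empty if $n=1$.) Such extensions form an abelian category closed under tensor products and duals. Its semisimple objects are the unitary flat bundles, and holomorphic maps between these are horizontal; see \cite[\S3]{Si} and \cite[\S1]{DPS}.

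We claim that $E$ is semisimple in this category. Otherwise the intersection $Z$ of its socle and its radical is nonzero, and it is $\Gamma$-stable. The map $\ad$ sends $Z$ into both the socle and the radical of $\End E$. The socle of $\End E$ is a unital subalgebra, because tensor products of unitary flat bundles are unitary flat. It is orthogonal to the radical under the trace form, because its dual is semisimple. Hence $\tr((\ad w)^j)=0$ for all sections $w$ of $Z$ and all $j\ge1$, contradicting (\ref{nonil}).

Thus $E$ is unitary flat, and both the bracket and the action of $\Gamma$ are horizontal for its unitary connection. This connection is algebraic because $Y$ is projective. It descends to an integrable connection $\nabla'$ on the Lie algebra $\fs_K$. The rational form $\nabla'-\nabla$ becomes regular on $Y^0$, which is proper and generically finite over $X$. Taking traces at the points of codimension one shows that it is regular on $X$.

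The image of $\pi_1(Y^0(\C))$ in $\pi_1(X(\C))$ has finite index, so $\nabla'$ has relatively compact monodromy. A $\C((t))$-point of $X$ lifts to a $\C((t^{1/m}))$-point of $Y^0$, which extends to a $\C[[t^{1/m}]]$-point of $Y$. Along it the connection is trivial. So $\nabla'$ is unitary and finite at infinity as a connection on $P'=\operatorname{Isom}(\fg\otimes_\C R,\fs)$.

Finally, $G\to\Aut(\fg)$ induces an isomorphism of Lie algebras. Therefore $P\to P'$ is finite \'etale, and $\nabla'$ lifts to an integrable connection on $P$, again with relatively compact monodromy. Over an algebraic closure of $\C((t))$, a horizontal point of $P'$ can be moved by $\Aut(\fg)(\C)$ into the image of $P$, and its lifts are horizontal. The lifted connection is thus finite at infinity.
\end{proof}

\begin{example}
Suppose that $\pi_1(X(\C))$ is finite and that $\cL$ is anisotropic. The monodromy in Theorem \ref{unitary} is then finite. Hence $\eta$ splits if and only if $\cL$ is isomorphic to a form obtained by Galois descent from a homomorphism of a finite Galois group to $\Aut_\C(A)$. For these algebras the hypothesis of \cite[Theorem 4.2]{P} is, up to isomorphism, necessary as well as sufficient.
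\end{example}

\begin{remark}
Our results leave some questions open. The necessity statements do not cover singular rings. We do not know whether Theorem \ref{main} survives without the bound $np^n$; Remark \ref{witt} shows only that its proof does not. Nor do we know whether, for forms that are not anisotropic, the integrable connection in Theorem \ref{structure} can always be chosen with regular singularities.
\end{remark}

\end{document}
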